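# Walls and Chambers for Noncrossing Partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W$ be an irreducible well-generated complex reflection group with a Coxeter element $c$. We determine the Dirichlet chamber centered at the Coxeter eigenvector. Its walls are indexed by the irreducible noncrossing partitions and their inverses, and it has two extreme rays for each reflection below $c$. It is spanned by two copies of a convex polytope whose faces are exactly the noncrossing hyperforests of $W$. We use these walls to remove the periodic orbits of the pop-tsack torsing operator of Defant and Williams. This extends their lift from $W$ to the dual braid monoid to all finite Coxeter groups and all well-generated complex reflection groups.

## 1. Introduction

### 1.1. Pop-tsack torsing

In the dual approach to a finite Coxeter group $W$ [Be1], all reflections take the place of the simple ones. The weak order is replaced by the noncrossing partition lattice $\mathrm{NC}=[e,c]$, the interval below a Coxeter element $c$ in the absolute order. Defant and Williams [DW] used this dictionary to define a dual of pop-stack sorting,
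$$\mathsf{Pop}_T(w)=w\,\pi(w)^{-1},$$
where $\pi(w)$ is the join in $\mathrm{NC}$ of the reflections below $w$.

When the orbit of $w$ reaches $e$, it writes $w$ as a product of noncrossing partitions, and so lifts $w$ to the dual braid monoid. Finding a canonical lift of this kind is a problem they learned from Gobet. Their construction solves it in types $A$, $B$, $D$, $H_3$ and $I_2(m)$; see [Li] for finer results on the orbits. In types $E_6,E_7,E_8,F_4$ and $H_4$ it fails, because $\mathsf{Pop}_T$ has nontrivial periodic orbits. They also ask for an extension to complex reflection groups.

Classical pop-stack sorting terminates because the walls of the fundamental chamber give every $w\ne e$ a descent. The dual theory has had no such chamber. In the introduction to [Be2], Bessis points out that walls and chambers are unavailable for complex groups. He works with "tunnels" instead, and anticipates that the dual approach will eventually supply substitutes. We construct such a chamber here.

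### 1.2. The dual chamber

Let $W\subseteq U(V)$ be an irreducible well-generated complex reflection group of rank $n\ge2$ with Coxeter number $h$. Put $\omega=e^{\pi i/h}$ and $\zeta=\omega^2$. Fix a Coxeter element $c$ and a unit vector $x$ with $cx=\zeta x$ that lies on no reflecting hyperplane. The *dual chamber* is
$$D=\{\xi\in V:\ |\xi-x|\le|\xi-gx|\text{ for all }g\in W\}.$$
It is a convex fundamental domain of real dimension $2n$. For a real group, the same definition centered at a real regular point gives the classical chamber (times the imaginary directions).

Call $v\in\mathrm{NC}$ *irreducible* if its parabolic closure is irreducible. For a reflection $t\le c$, let $\nu_t$ be the vector fixed by $t^{-1}c$ with $\langle\nu_t,x\rangle=1$.

**Theorem 1.1.**

1. *The walls of $D$ are exactly the bisectors between $x$ and the points $vx$ and $v^{-1}x$, for irreducible $v\in\mathrm{NC}$.*
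2. *The extreme rays of $D$ are spanned by the vectors $\omega\nu_t$ and $\bar\omega\nu_t$, for reflections $t\le c$.*

Since $D$ is the normal cone at $x$ of the convex hull of $Wx$, we also obtain the edges and facets of a dual permutahedron.

**Corollary 1.2.** *Two vertices $gx$ and $g'x$ of $\operatorname{conv}(Wx)$ are adjacent if and only if $g^{-1}g'$ or its inverse is an irreducible noncrossing partition. The facet inequalities are $\operatorname{Re}\langle gz,\bar\omega\nu_t\rangle\le\cos(\pi/h)$, for $g\in W$ and reflections $t\le c$.*

| $W$ | rays of $D$ | walls of $D$ |
|---|---|---|
| $I_2(m)$ | $2m$ | $m+2$ |
| $\mathfrak S_m$ | $m(m-1)$ | $2(2^m-m-1)-\binom m2$ |
| $G_4$ | $6$ | $8$ |
| $G(m,m,3)$, $m\ge3$ | $4m+4$ | $6m+8$ |

For real groups, the $\nu_t$ are multiples of the weights of the chambers that meet the Coxeter plane. Those weights appear in Brady and Watt's work [BW2]. Reading [Re] studied noncrossing partitions by projecting orbits to that plane. In type $A$, the facet description is closely related to Bhandari's work on directional majorization [Bh].

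### 1.3. A polytope of hyperforests

Scale each root $a$ so that $\langle a,x\rangle=1$. Let $Q$ be the convex hull of the roots of the reflections below $c$. We will see that $D$ is spanned by two linear copies of $Q$.

A *noncrossing hyperforest*, or simply a *forest*, is a set of irreducible noncrossing partitions that can be ordered to form a reduced product lying below $c$.

**Theorem 1.3.** *The polytope $Q$ has real dimension $2n-2$. Its faces are in bijection with the forests. The face of a forest $\mathcal F$ is the convex hull of the roots of the reflections below members of $\mathcal F$.*

In particular, every reduced reflection factorization of $c$ spans a simplicial face. The facets correspond to the reduced factorizations $c=uv$ with both factors irreducible.

In type $A$, the polytope $Q$ is polar to the cone of expansive motions of a convex polygon, which was studied by Rote, Santos and Streinu [RSS]. The forests with product $c$ are then McCammond's noncrossing hypertrees [Mc].

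### 1.4. Normal forms

For complex $W$, we let $\pi(w)$ be the least noncrossing partition whose parabolic closure contains $w$. It exists by Lemma 7.1, and it agrees with the definition above when $W$ is real. This defines $\mathsf{Pop}_T$ for all well-generated groups.

**Theorem 1.4.** *There is a map $\kappa:W\to\mathrm{NC}$, defined without choices, with the following properties.*

1. *$\kappa(w)=\pi(w)$ unless $w$ is a non-identity periodic point of $\mathsf{Pop}_T$.*
2. *Every forward orbit of $w\mapsto w\,\kappa(w)^{-1}$ reaches $e$.*
3. *$\kappa$ is compatible with noncrossing parabolic subgroups. It commutes with conjugation by every unitary map that normalizes $W$ and centralizes $c$.*

*Recording the factors along an orbit gives a lift from $W$ to its dual braid monoid. This lift sends noncrossing partitions to simple elements, commutes with conjugation by $c$, and equals the lift of [DW] wherever that one is defined.*

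We do not obtain a bound in terms of $h$ on the lengths of the new orbits. Our arguments treat all groups at once, although some of the facts quoted in Section 2 were established using the classification.

## 2. Preliminaries

The Hermitian product is linear in its first variable. Write $\ell(y)=\langle y,x\rangle$, so that $\ell(cy)=\zeta\ell(y)$ and
$$D=\{\xi:\ \operatorname{Re}\ell(g\xi)\le\operatorname{Re}\ell(\xi)\text{ for all }g\in W\}.$$
Note that $h\ge3$. For unitary $g$, put $\operatorname{Mov}(g)=\operatorname{im}(1-g)=\operatorname{Fix}(g)^\perp$. The *root* of a reflection is the vector $a$ in its moved line with $\ell(a)=1$.

A product is *reduced* if reflection lengths add, and $u\le w$ means that $w=u(u^{-1}w)$ is reduced. We use the following facts from [Be2, §§2, 7, 8] and [Ri, §6].

* **(N1)** The element $c$ has reflection length $n$ and no nonzero fixed vector. Its $\zeta$-eigenspace is $\mathbb Cx$. The reflections below $c$ generate $W$.
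* **(N2)** $\mathrm{NC}$ is a lattice, graded by $\operatorname{rk}u=\dim\operatorname{Mov}(u)$. For $u,v\in\mathrm{NC}$, we have $u\le v$ if and only if $\operatorname{Mov}(u)\subseteq\operatorname{Mov}(v)$.
* **(N3)** For $u\in\mathrm{NC}$, the pointwise stabilizer $W_u$ of $\operatorname{Fix}(u)$ is a product of irreducible well-generated groups. The element $u$ is a product of Coxeter elements of these factors, called its *blocks*, and $[e,u]$ is the noncrossing partition lattice of $W_u$. Every reduced reflection factorization of $u$ generates $W_u$, and any two are related by Hurwitz moves.

Hurwitz moves also show that a subproduct of a reduced product is reduced and lies below it. Let $T(u)$ be the set of roots of the reflections below $u$. Put $T=T(c)$, and write $t_a$ for the reflection below $c$ with root $a\in T$.

### 2.1. The Wall form

Following Wall [Wa] and Brady–Watt [BW1], define $\chi_g(y,y')=\langle(1-g)^{-1}y,y'\rangle$ on $\operatorname{Mov}(g)$. It satisfies $\chi_g(y,y')+\overline{\chi_g(y',y)}=\langle y,y'\rangle$.

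**Lemma 2.1.** *Let $g_1,g_2$ be unitary with moved spaces $M_1,M_2$ satisfying $M_1\cap M_2=0$. Then $g=g_1g_2$ has moved space $M_1\oplus M_2$. For $y_j,y_j'\in M_j$,*
$$\chi_g(y_1+y_2,\,y_1'+y_2')=\chi_{g_1}(y_1,y_1')+\chi_{g_2}(y_2,y_2')+\langle y_2,y_1'\rangle .$$

*Proof.* If $gz=z$, then $g_2z-z=g_1^{-1}z-z$ lies in $M_1\cap M_2$. Hence $\operatorname{Fix}(g)=\operatorname{Fix}(g_1)\cap\operatorname{Fix}(g_2)$, which gives the first claim.

We also have $\operatorname{Fix}(g_1)+\operatorname{Fix}(g_2)=V$. So we can write $y_1=(1-g_1)z_1$ with $z_1\in\operatorname{Fix}(g_2)$, and $y_2=(1-g_2)z_2$ with $g_2z_2\in\operatorname{Fix}(g_1)$. Then $y_j=(1-g)z_j$ for both $j$. The formula follows from $z_1\perp M_2$ and $z_2-y_2\perp M_1$. ∎

Write $\chi=\chi_c$. It restricts to $\chi_u$ on $\operatorname{Mov}(u)$ for each $u\in\mathrm{NC}$. If $uv\le c$ is reduced, then $\chi(\operatorname{Mov}u,\operatorname{Mov}v)=0$. In particular, $(1-c)^{-1}\operatorname{Mov}(u)=\operatorname{Fix}(u^{-1}c)$. Direct computation gives
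$$\chi(y,x)=\frac{\ell(y)}{1-\zeta},\qquad \overline{\chi(y',y)}=-\chi(cy,y'). \tag{1}$$
If $t_a$ has order $m$, then its nontrivial eigenvalue is $e^{2\pi i/m}$ by (N3). Hence
$$\alpha_a:=\arg\chi(a,a)=\tfrac\pi2-\tfrac\pi m\in[0,\tfrac\pi2).$$

For a reduced product $c=uv$, decompose $y=y_u+y_v$ in $\operatorname{Mov}(u)\oplus\operatorname{Mov}(v)$, and set
$$\sigma_u(y)=\ell(y_u),\qquad \rho_v(y)=\ell(y_v).$$
The same formulas hold on $\operatorname{Mov}(w)$ for any reduced product $w=uv\le c$. Both $\sigma_v$ and $\rho_v$ are additive over the blocks of $v$. For a reflection, $\rho_{t_a}(y)=\chi(y,a)/\chi(a,a)$.

### 2.2. Reversal

The group $W$ also acts on the complex conjugate space $\overline V$. There it has the Coxeter element $c^{-1}$, with the same eigenvector, roots and chamber. Passing to $\overline V$ inverts noncrossing partitions, swaps the arguments of $\chi$, and exchanges $\rho$ with $\bar\sigma$. We call this symmetry *reversal*.

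## 3. Positivity

All of our inequalities come from one observation: no element of $W$ has a nontrivial eigenvalue closer to $1$ than $\zeta$ is.

**Lemma 3.1.** *For $g\in W$ and $y\in\operatorname{Mov}(g)$, we have $\operatorname{Re}(\omega\chi_g(y,y))\ge0$. Equality holds if and only if $gy=\zeta y$.*

*Proof.* Some basic invariant is nonzero on any given eigenvector of $g$. So the order of each eigenvalue divides a degree of $W$ (see [Sp]), and is at most $h$. The nontrivial eigenvalues are therefore $e^{i\theta}$ with $2\pi/h\le\theta\le2\pi-2\pi/h$. Now diagonalize $g$ and use
$$\operatorname{Re}\frac{\omega}{1-e^{i\theta}}=\frac{\sin(\theta/2-\pi/h)}{2\sin(\theta/2)}.\qquad∎$$

**Proposition 3.2.** *If $a,b\in T$ are distinct and $\chi(a,b)\ne0$, then*
$$\operatorname{Im}\chi(a,b)>\max\{\operatorname{Im}\chi(a,a),\ \operatorname{Im}\chi(b,b)\}\ge0 .$$

*Proof.* Write $c=t_av$, so that $\operatorname{Mov}(v)=\ker\chi(a,\cdot)$ does not contain $b$. By Lemma 2.1, the element $g=t_bv$ has moved space $V$. Write $x=sb+m$ with $m\in\operatorname{Mov}(v)$. By (1), we have $1/(1-\zeta)=\chi(a,x)=\bar s\chi(a,b)$. Thus $s\neq0$, and
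$$\chi(sb,m)=\frac{s}{1-\zeta}-|s|^2\chi(b,b)=|s|^2\bigl(\chi(a,b)-\chi(b,b)\bigr).$$
Lemma 2.1 gives
$$\chi_g(x,x)-\chi(x,x)=\langle m,sb\rangle-\chi(m,sb)-\chi(sb,m)=-2i\operatorname{Im}\chi(sb,m).$$
Since $\operatorname{Re}(\omega\chi(x,x))=0$, we obtain
$$\operatorname{Re}(\omega\chi_g(x,x))=2|s|^2\sin(\pi/h)\bigl(\operatorname{Im}\chi(a,b)-\operatorname{Im}\chi(b,b)\bigr).$$
By Lemma 3.1, the left side is positive unless $gx=cx$. That would force $g=c$, because $x$ has trivial stabilizer, and hence $a=b$. The inequality involving $\chi(a,a)$ follows by reversal. ∎

Consequently, we can fix a small $\epsilon>0$ such that
$$\operatorname{Im}\bigl(e^{i\epsilon}\chi(a,b)\bigr)>0\quad\text{for all }a,b\in T\text{ with }\chi(a,b)\ne0. \tag{2}$$

**Corollary 3.3.** *Suppose $t_av=vt_b\le c$ is reduced and $a\ne b$. Then $\operatorname{Im}\rho_v(b)>0$ and $\operatorname{Im}\rho_{t_b}(a)>0$.*

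*Proof.* We have $v^{-1}a=zb$ for a scalar $z$, and $v^{-1}a\in a+\operatorname{Mov}(v)$. Hence $\rho_{t_b}(a)=z$ and $\rho_v(b)=1-1/z$. It suffices to show $\operatorname{Im}z>0$.

We have $\chi(a,b)=\chi(a,a)/\bar z$ and $\chi(b,b)=\chi(a,a)/|z|^2$. Proposition 3.2 therefore gives
$$\operatorname{Im}(\chi(a,a)z)>\max\{1,|z|^2\}\operatorname{Im}\chi(a,a)\ge|z|\operatorname{Im}\chi(a,a).$$
Thus $\sin(\alpha_a+\arg z)>\sin\alpha_a$, which forces $0<\arg z<\pi$. ∎

## 4. Rank Two

We treat rank two first, since it starts the induction in the next section. Let $w\le c$ be irreducible of rank two. By (N3), we can list $T(w)=\{a_k:k\in\mathbb Z/m\}$, with $m\ge3$, so that the reduced factorizations of $w$ are $t_{a_k}t_{a_{k+1}}$. These roots lie on the complex affine line $\operatorname{Mov}(w)\cap\{\ell=1\}$.

**Lemma 4.1.** *The $a_k$ are the vertices of a convex polygon, in cyclic order. The function $\operatorname{Im}\rho_{t_{a_{k+1}}}$ vanishes on the edge $[a_k,a_{k+1}]$ and is positive on the rest of the polygon.*

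*Proof.* On this line, $\chi(a_{k-1},\cdot)$ vanishes only at $a_k$. So (2) shows that $a_k$ is a vertex.

Consider the real affine function $\operatorname{Im}\chi(a_k,\cdot)-\operatorname{Im}\chi(a_k,a_k)$. It is zero at $a_k$ and nonpositive at $a_{k+1}$. By Proposition 3.2, it is positive at all other vertices. Hence $a_k$ and $a_{k+1}$ are adjacent.

Finally, $\rho_{t_{a_{k+1}}}$ takes the values $0$ and $1$ at $a_k$ and $a_{k+1}$. Its imaginary part is positive at $a_{k+2}$ by Corollary 3.3. ∎

## 5. The Faces of $Q$

### 5.1. From local to global convexity

We need a polyhedral variant of van Heijenoort's theorem on locally convex hypersurfaces [vH].

Let $(F_i)$ be a finite nonempty family of $(d-1)$-polytopes in a real affine space of dimension $d\ge2$. Let $f_i$ be an affine function whose zero set is the affine hull of $F_i$. Suppose that each facet $R$ of each $F_i$ is assigned a *neighbor* $F_j$ that also has $R$ as a facet, and that this relation is symmetric.

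For a face $G$ of $F_i$, let the *star* $\operatorname{St}(i,G)$ be the set of indices reachable from $i$ by crossing facets that contain $G$.

**Lemma 5.1.** *Assume the following.*

* **(P1)** *If $F_j$ is the neighbor of $F_i$ across $R$, then $f_i>0$ on $F_j\setminus R$.*
* **(P2)** *$\operatorname{St}(i,\varnothing)$ contains every index.*
* **(P3)** *$|\operatorname{St}(i,G)|\le4$ whenever $\dim G=d-3$.*
* **(P4)** *For each nonempty face $G$ of $F_i$, some affine function vanishes on $G$ and is positive on $F_j\setminus G$ for all $j\in\operatorname{St}(i,G)$.*

*Then the $F_i$ are the distinct facets of a convex $d$-polytope, on which every $f_i$ is nonnegative.*

*Proof.* If $d=2$, we have a closed polygon with at most four sides. Every vertex lies on $F_i$ or on a neighbor of $F_i$, so (P1) suffices.

Let $d\ge3$, and let $S$ be a star at a vertex $p$. Slice the cones at $p$ of the $F_j$, $j\in S$, by a positive level set of the function from (P4). The slices satisfy (P1)–(P4) in dimension $d-1$. By induction, the cones are the facets of a pointed convex cone $K_S$ with apex $p$.

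Let $N_S$ be the cone of linear forms minimized on $K_S$ at $p$. The face of $N_S$ dual to a face $G\ni p$ of $F_j$ is spanned by the linear parts of the $f_k$ with $k\in\operatorname{St}(j,G)$. So this face is shared by the cones belonging to all vertices of $G$.

Glue the cones $N_S$ along these shared facets. The two cones belonging to the ends of an edge lie on opposite sides of their common facet. The cones belonging to the vertices of a two-dimensional face project to the normal fan of that convex polygon, so they make exactly one turn. Hence, away from finitely many subspaces of codimension three, the glued space is a covering of the space of linear forms. The base is simply connected, and the glued space is connected by (P2). A generic linear form therefore lies in exactly one $N_S$.

Let $P$ be the convex hull of all the $F_i$. A form minimized on $P$ at a vertex $p$ lies in $N_S$ for every star $S$ at $p$. It follows that the $N_S$ are precisely the normal cones of the vertices of $P$, each occurring once. So $K_S$ is the tangent cone of $P$ at $p$. Each $F_i$ thus lies in a facet of $P$ and has the same tangent cone as that facet at each of its own vertices, so it equals the facet. Each facet occurs exactly once. ∎

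### 5.2. Forests

A forest is *in* $w$ if its product is below $w$, and it *spans* $w$ if its product is $w$. Call two members orthogonal if their moved spaces are.

Orthogonal members commute. By Lemma 2.1, the relative order of two non-orthogonal members is forced, since $\chi$ vanishes between them in exactly one direction. These forced relations generate a partial order $\prec$ on the forest, and the admissible orderings are its linear extensions.

Suppose $\mathcal F$ spans an irreducible element $w$. Then this poset is connected. Let $\Omega(\mathcal F)$ be the pointed cone of weakly increasing real functions on $\mathcal F$, modulo constants. Its faces correspond to the partitions of $\mathcal F$ into connected parts with acyclic quotient [St]. Multiplying within each part identifies these faces with the forests spanning $w$ that are coarser than $\mathcal F$. In particular:

* facets of $\Omega(\mathcal F)$ correspond to cover relations;
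* two-dimensional faces correspond to forests with three members;
* rays correspond to *splittings* $w=uv$, that is, to spanning forests with two members.

Put $Q(w)=\operatorname{conv}T(w)$ and $Q(\mathcal F)=\operatorname{conv}\bigcup_{p\in\mathcal F}T(p)$. For $\lambda:\mathcal F\to\mathbb R$ and $y=\sum_{p\in\mathcal F}y_p$ with $y_p\in\operatorname{Mov}(p)$, set
$$\varphi_\lambda(y)=\sum_{p\in\mathcal F}\lambda_p\operatorname{Im}\ell(y_p).$$
Theorem 1.3 is the case $w=c$ of the following statement.

**Theorem 5.2.** *Let $w\in\mathrm{NC}$ be irreducible of rank $r$.*

*(a) The polytope $Q(w)$ has dimension $2r-2$. The map $\mathcal F\mapsto Q(\mathcal F)$ is a bijection from the forests in $w$ to the faces of $Q(w)$.*

*(b) If $\mathcal F$ spans $w$ and $\lambda$ is strictly increasing for $\prec$, then $\varphi_\lambda\ge0$ on $Q(w)$, with zero set $Q(\mathcal F)$.*

*Proof.* The case $r=1$ is trivial, and $r=2$ is Lemma 4.1. Let $r\ge3$ and use induction.

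Let $\mathcal F\ne\{w\}$ be a forest in $w$ with $k$ members of total rank $s$. The moved spaces of the members are independent. So $Q(\mathcal F)$ is the join of the polytopes $Q(p)$, and
$$\dim Q(\mathcal F)=2s-k-1.$$
Its faces come from choosing a forest in each member.

The polytope $Q(\mathcal F)$ also determines $\mathcal F$. Indeed, $T(p)$ cannot be split into two nonempty sets with independent complex spans, since that would give $\dim Q(p)\le2\operatorname{rk}p-3$. So the sets $T(p)$ are the connected components of the linear matroid on the vertices.

We apply Lemma 5.1 in $\operatorname{Mov}(w)\cap\{\ell=1\}$, where $d=2r-2$. The polytopes are $Q(\{u,v\})$, one for each splitting $w=uv$, with the functions $\operatorname{Im}\rho_v$. Any forest other than $\{w\}$ can be completed by reflections to a spanning forest, and then coarsened to a splitting. So the faces of these polytopes are exactly the $Q(\mathcal F)$ with $\mathcal F\ne\{w\}$.

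*Neighbors and (P1).* A face of dimension $d-2$, or *ridge*, has $(s,k)=(r,3)$ or $(r-1,1)$.

In the first case, the ridge lies in exactly two of our polytopes, given by the two rays of $\Omega(\mathcal F)$. One is obtained by merging a cover relation $p\prec q$. The function of the other is $\varphi_\lambda$ with $\lambda_p<\lambda_q$. Part (b) for $pq$ gives (P1).

In the second case, $\mathcal F=\{v\}$. The two polytopes come from $w=t_av=vt_b$. Here $a\ne b$ because $w$ is irreducible, and Corollary 3.3 gives (P1).

*(P2).* The splittings coarser than a given spanning forest are connected through ridges, because the rays of a pointed cone are connected through its two-dimensional faces. A Hurwitz move on two orthogonal reflections does not change the forest formed by a factorization. If the two reflections are not orthogonal, then the forests before and after the move have a common coarsening with $r-1\ge2$ members. Now (P2) follows from (N3).

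*(P3).* A face of dimension $d-3$ has $(s,k)=(r,4)$ or $(r-1,2)$. It suffices to show that it lies in at most four ridges.

In the first case, the ridges correspond to cover relations. A Hasse diagram has no triangles, so on four elements it has at most four edges.

In the second case, a ridge is obtained by merging the two members, or by inserting the reflection that completes their product to $w$. That reflection is determined by the set of members that precede it. Non-orthogonal members allow one merger and three insertions. Orthogonal members allow no merger and at most four insertions.

*(P4).* Let $G=Q(\mathcal F)$, and let $u$ be the product of $\mathcal F$. Choose a reduced product $w=t_{a_1}\cdots t_{a_j}u$, and put
$$\psi(y)=\sum_{i=1}^{j}\operatorname{Im}\bigl(e^{i\epsilon}\chi(a_i,y)\bigr),$$
where the exponential $e^{i\epsilon}$ is the constant from (2). Then $\psi\ge0$ on $T(w)$, and it vanishes exactly on $T(u)$.

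If one of our polytopes has $G$ as a face, then $\psi$ vanishes on it along a face $Q(\mathcal F')$. The forest $\mathcal F'$ spans $u$, is coarser than $\mathcal F$, and has members of rank less than $r$. Choose a strictly increasing $\lambda$ on $\mathcal F$, and extend $\varphi_\lambda$ real-linearly to $\operatorname{Mov}(w)$. Applying (b) to the members of $\mathcal F'$ shows that $\varphi_\lambda\ge0$ on $Q(\mathcal F')$, with zero set $G$. So $\varphi_\lambda+M\psi$ satisfies (P4) for large $M$.

Lemma 5.1 now proves (a), and it proves (b) for splittings. Part (b) is trivial for $\mathcal F=\{w\}$. If $\mathcal F$ spans $w$ and has at least three members, then $\psi=0$ above. So $\varphi_\lambda$ is positive off $Q(\mathcal F)$ on every facet containing $Q(\mathcal F)$. The tangent cone along a face of codimension at least two is the convex hull of its facets, and (b) follows. ∎

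Let $C(w)$ be the convex cone spanned by $T(w)$.

**Corollary 5.3.** *(a) Let $c=uv$ be reduced and let $b\in T$. Then $\operatorname{Im}\rho_v(b)\ge0$. Equality holds exactly when $b\in T(u)$, where $\rho_v(b)=0$, or $b\in T(v)$, where $\rho_v(b)=1$.*

*(b) Let $v$ be irreducible of rank at least two, and let $y\in\operatorname{Mov}(v)$. If $\ell(y)$ is real and $\operatorname{Im}\rho_q(y)\ge0$ for all $q\le v$, then $y\in C(v)$.*

*Proof.* For (a), apply Theorem 5.2(b) to the blocks of $u$ and $v$, with weights $0$ and $1$ respectively. For (b), the hypotheses include the homogenized facet inequalities of the positive-dimensional polytope $Q(v)$. ∎

## 6. The Dual Chamber

### 6.1. Two copies of $Q$

**Lemma 6.1.** *For $b\in T$ and $v\in\mathrm{NC}$, each of $\rho_v(b)$ and $\overline{\sigma_v(b)}$ is zero or has argument in $[0,\pi-2\pi/h]$. If $v$ is irreducible and $\arg\rho_v(b)=\pi-2\pi/h$, then $v$ is a reflection and $t_b=cvc^{-1}$.*

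*Proof.* By reversal, it suffices to treat $\rho$. Fix $b$, and let $\theta$ be the largest argument of a nonzero $\rho_v(b)$. Corollary 5.3(a) gives $0\le\theta<\pi$. By additivity over blocks, the maximum is attained at an irreducible $v$. Consider any such $v$.

Suppose $\operatorname{rk}v\ge2$. Let $b_v$ be the component of $b$ that defines $\rho_v(b)$, and put $y=-e^{-i\theta}b_v$. Then $\ell(y)<0$. For $q\le v$, we have $\operatorname{Im}\rho_q(y)=-\operatorname{Im}(e^{-i\theta}\rho_q(b))\ge0$. This contradicts Corollary 5.3(b).

So $v=t_a$ is a reflection, and $\chi(b,a)=\rho_v(b)\chi(a,a)$. Let $b'$ be the root of $c^{-1}t_bc$. By (1), we have $\chi(b,a)=-\bar\zeta\,\overline{\chi(a,b')}$. Both $\chi(b,a)$ and $\chi(a,b')$ have arguments in $[0,\pi)$ by Proposition 3.2. Therefore
$$\theta+\alpha_a+\arg\chi(a,b')=\pi-2\pi/h .$$
This gives the bound. Equality forces $\chi(a,b')$ to be real, and hence $b'=a$. ∎

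For $w\in\mathrm{NC}$, put
$$\mathcal D(w)=C(w)+\zeta C(w).$$
This cone has full dimension in $\operatorname{Mov}(w)$. For irreducible $v\le w$, define the *cells*
$$E^+_v(w)=\mathcal D(wv^{-1})\oplus C(v),\qquad E^-_v(w)=\zeta C(v)\oplus\mathcal D(v^{-1}w).$$
Each has real codimension one in $\operatorname{Mov}(w)$. The next proof is modeled on the construction of Harder–Narasimhan filtrations.

**Proposition 6.2.** *The cone $\mathcal D(w)$ consists of the $y\in\operatorname{Mov}(w)$ that satisfy, for all $v\le w$,*
$$(\mathrm I_v)\quad\operatorname{Im}\rho_v(y)\ge0,\qquad\qquad(\mathrm{II}_v)\quad\operatorname{Im}\bigl(\bar\zeta\sigma_v(y)\bigr)\le0 .$$
*Suppose that $y\in\mathcal D(w)$, that $v\le w$ is irreducible, and that $(\mathrm I_v)$ is an equality. If $\rho_v(y)\ge0$, then $y\in E^+_v(w)$. Otherwise $v$ is a reflection and $y\in E^-_{wvw^{-1}}(w)$. The reversed statement holds for $(\mathrm{II}_v)$. In particular, the boundary of $\mathcal D(w)$ is the union of the cells.*

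*Proof.* Lemma 6.1 shows that $\mathcal D(w)$ satisfies the inequalities. We prove the converse by induction on rank.

Let $y$ satisfy the inequalities, with equality in $(\mathrm I_v)$ for an irreducible $v$. Write $w=uv$ and $y=y_u+y_v$. For $q\le u$, we have
$$\rho_q(y_u)=\rho_{qv}(y)-\rho_v(y),\qquad \sigma_q(y_u)=\sigma_q(y).$$
So $y_u$ satisfies the inequalities for $u$, and $y_u\in\mathcal D(u)$ by induction. For $q\le v$, we have $\rho_q(y_v)=\rho_q(y)$. If $\operatorname{rk}v\ge2$, then Corollary 5.3(b) gives $y_v\in C(v)$. If $v=t_a$, then $y_v=sa$ with $s=\rho_v(y)$ real. Thus $y\in E^+_v(w)$ unless $v=t_a$ and $s<0$.

In that remaining case, write $w=t'u$ with $t'=wvw^{-1}$. Then $\sigma_{t'}(y)=s\,\sigma_{t'}(a)\ne0$. By Lemma 6.1, the argument of $\bar\zeta\sigma_{t'}(a)$ lies in $[-\pi,-2\pi/h]$. Since $s<0$, the inequality $(\mathrm{II}_{t'})$ forces this argument to be $-\pi$. Hence $\bar\zeta\sigma_{t'}(y)>0$, and the reverse of the previous paragraph gives $y\in E^-_{t'}(w)$. Equality in $(\mathrm{II}_v)$ is handled by reversal.

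Finally, let $y$ be any solution of the inequalities, and pick $a\in T(w)$. The vector $y-sa$ violates $(\mathrm{II}_w)$ for large $s$. For the largest $s\ge0$ at which it is still a solution, equality holds for some irreducible $v$. So $y-sa$ lies in a cell, and $y\in\mathcal D(w)$. ∎

### 6.2. The tiling

Let $\Lambda=-i(1-c)^{-1}$ and $D'=\Lambda\mathcal D(c)$. For $a\in T$, the vectors $\Lambda a$ and $\Lambda\zeta a$ are positive multiples of $\bar\omega\nu_{t_a}$ and $\omega\nu_{t_a}$.

If $c=uv$, then $1-c=(1-u)v+(1-v)$. This gives, for $\xi=\Lambda y$ and every $v\in\mathrm{NC}$,
$$\operatorname{Re}\ell(\xi-v\xi)=\operatorname{Im}\rho_v(y),\qquad \operatorname{Re}\ell(\xi-v^{-1}\xi)=-\operatorname{Im}\bigl(\bar\zeta\sigma_{cvc^{-1}}(y)\bigr). \tag{3}$$
By Proposition 6.2, the cone $D'$ is therefore cut out by the inequalities of $D$ that belong to noncrossing partitions and their inverses. In particular, $D\subseteq D'$.

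Again let $c=uv$. The space $\Lambda\operatorname{Mov}(u)$ is fixed by $v$, and $v$ agrees with $c$ on $\Lambda\operatorname{Mov}(v)=\operatorname{Fix}(v^{-1}c)$. Hence
$$v\,\Lambda(y_u+y_v)=\Lambda(y_u+cy_v),\qquad cC(v)=\zeta C(cvc^{-1}). \tag{4}$$
For irreducible $v$, put $F_v^+=\Lambda E_v^+(c)$ and $F_v^-=\Lambda E^-_{cvc^{-1}}(c)$. By (4), we have $vF^+_v=F^-_v$. By (3), the cell $F_v^\pm$ lies in the bisector of $x$ and $v^{\mp1}x$.

These bisectors are distinct, except that $v$ and $v^{-1}$ coincide when $v$ is a reflection of order two. In that case, $F^+_v$ and $F^-_v$ lie on opposite sides of the reflecting hyperplane inside the bisector. So the cells have disjoint relative interiors.

*Proof of Theorem 1.1.* We show that $D'=D$, following the method of Poincaré's polyhedron theorem. Form a space $\Sigma$ from $W\times D'$ by identifying $(g,\xi)$ with $(gv^{-1},v\xi)$ for $\xi\in F^+_v$. Map it to $V$ by $(g,\xi)\mapsto g\xi$.

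This map is a local homeomorphism along the relative interior of each cell, because the two chambers glued there lie on opposite sides of a bisector. Next consider a generic point $\xi$ of a codimension-one face of a cell. At such a point, the boundary of $D'$ contains exactly two cells. After applying a gluing map, we may assume that the cell is $F^+_v=\Lambda(\mathcal D(u)\oplus C(v))$. Theorem 5.2 and Proposition 6.2 list its codimension-one faces:

1. $\Lambda\mathcal D(u)$, when $v$ is a reflection;
2. $\Lambda(\mathcal D(u')\oplus C(p)\oplus C(q))$, where $c=u'pq$ is reduced and $p,q$ are irreducible;
3. $\Lambda(\zeta C(p)\oplus\mathcal D(u')\oplus C(v))$, where $c=pu'v$ is reduced and $p$ is irreducible.

By (4), the gluing map $(c^{-1}pc)^{-1}$ takes the third type to the second. So we need only check the first two.

In the first case, $\xi$ lies in $F^+_v\cap F^-_v$ and is fixed by $v$. If $v$ has order $m$, then the chambers around $\xi$ are the $m$ cones $v^kD'$. Each has dihedral angle $2\pi/m$.

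In the second case, suppose first that $p$ and $q$ are not orthogonal, so that $pq$ is irreducible. Then (4) gives
$$\xi\in F^+_q\cap F^+_{pq},\qquad q\xi\in F^-_q\cap F^+_p,\qquad pq\xi\in F^-_p\cap F^-_{pq}.$$
So the cycle around $\xi$ consists of three chambers. If $p$ and $q$ are orthogonal, then $\xi\in F^+_p\cap F^+_q$. The cycle then consists of the four chambers $D'$, $q^{-1}D'$, $(pq)^{-1}D'$ and $p^{-1}D'$, and the first has angle less than $\pi$. All dihedral angles are at most $\pi$, and their sum around a cycle is a positive multiple of $2\pi$. In both situations the sum must be $2\pi$.

Therefore $\Sigma\to V$ is a covering away from finitely many real subspaces of codimension three. The complement of these subspaces is simply connected, and $\Sigma$ is connected by (N1). So the cones $gD'$ have disjoint interiors. The cones $gD\subseteq gD'$ already cover $V$, and hence $D=D'$.

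The cells have codimension one and cover the boundary of $D$, which proves part (1). The cones $C(c)$ and $\zeta C(c)$ are faces of $\mathcal D(c)$ and together span it. Every element of $T$ is a vertex of $Q$ by Theorem 5.2. This proves part (2). ∎

Corollary 1.2 follows by polarity. The rays $\omega\nu_t$ need not be listed there, because $c\,\bar\omega\nu_t=\omega\nu_{ctc^{-1}}$.

## 7. Normal Forms

### 7.1. Leaving the chamber

**Lemma 7.1.** *(a) For each $w\in W$, there is a least $u\in\mathrm{NC}$ with $w\in W_u$.*

*(b) For each $p\in D$, there is a greatest element of $\mathrm{NC}$ that fixes $p$.*

*Proof.* Let $\beta$ be the root of any reflection $s\in W$. Averaging the inequalities of $D$ over the powers of $s$ gives $\operatorname{Re}\langle p,\beta\rangle\ge0$ for all $p\in D$.

(a) Apply this to $\omega^{\pm1}\nu_{t_a}$. It shows that $\operatorname{Re}\langle\nu_{t_a},\beta\rangle\ge0$, with equality only if $s$ fixes $\nu_{t_a}$. The vector $\nu_{t_a}=(1-\zeta)(1-c)^{-1}a$ depends linearly on $a$. So the roots $a$ for which $s$ fixes $\nu_{t_a}$ are the vertices of a face of $Q$.

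By Steinberg's theorem, $\operatorname{Fix}(w)$ is an intersection of reflecting hyperplanes. Hence the roots $a$ for which $w$ fixes $\nu_{t_a}$ are also the vertices of a face. By Theorem 1.3, they span $\operatorname{Mov}(u_0)$ for some $u_0\in\mathrm{NC}$. Since $\operatorname{Fix}(u)=(1-c)^{-1}\operatorname{Mov}(cu^{-1})$, we have $w\in W_u$ exactly when $cu^{-1}\le u_0$. So $u_0^{-1}c$ is the least such $u$.

(b) The function $\operatorname{Re}\langle\cdot,p\rangle$ is nonnegative on $Q$, so it vanishes on a face $Q(\mathcal F)$. For $q\in\mathcal F$, the real span of $T(q)$ is the set of vectors in $\operatorname{Mov}(q)$ on which $\ell$ is real. So $\langle\cdot,p\rangle=i\lambda_q\ell$ on $\operatorname{Mov}(q)$, for some real $\lambda_q$. The product of the members with $\lambda_q=0$ is the required element. ∎

The next lemma says that a small rotation changes the chamber by a single noncrossing partition.

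**Lemma 7.2.** *Suppose that $p\in D$ is fixed by no non-identity element of $\mathrm{NC}$. There are unique $v_+,v_-\in\mathrm{NC}$ such that $e^{-i\delta}v_+p$ and $e^{i\delta}v_-^{-1}p$ lie in the interior of $D$ for all small $\delta>0$. If $p\in\partial D$, then $v_+$ and $v_-$ are not both $e$.*

*Proof.* Uniqueness holds because distinct chambers have disjoint interiors. The last claim follows from the convexity of $D$. By reversal, it remains to construct $v_+$.

Write $p=\Lambda y$. Choose $v\in\mathrm{NC}$ maximal such that, with $u=cv^{-1}$, we can write $y=y_u+y_v$ with $y_u\in\mathcal D(u)$ and $y_v\in C(v)$. The element $v=e$ has this property. Express $y_v$ as a positive combination of a set $B\subseteq T(v)$. The join $v_0$ of the corresponding reflections must be $v$, since $p$ is fixed by $(uv_0)^{-1}c$.

By (4), we have $vp=\Lambda y'$, where $y'=y_u+cy_v\in\mathcal D(c)$. We claim that $y'$ lies in no cell $E^+_q(c)$.

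Suppose it does. The vector $y'$ is a positive combination of vectors $b$ and $\zeta b$ with $b\in T(u)$, together with the vectors $cb$ for $b\in B$. Each of these satisfies $(\mathrm I_q)$, so $\operatorname{Im}\rho_q$ vanishes on all of them. There are two cases.

*Case 1: $\rho_q(cb)=0$ for all $b\in B$.* Corollary 5.3(a) then gives $cvc^{-1}\le cq^{-1}$, which means $q\le u$. Moreover $\rho_q(y_u)=\rho_q(y')\ge0$. Proposition 6.2 gives $y_u\in E_q^+(u)$. So $qv$ has the defining property of $v$, contradicting maximality.

*Case 2: $\rho_q(cb)\ne0$ for some $b\in B$.* By Lemma 6.1, this value is negative and $q=t_b$. Thus $q\le v$, and so $q\not\le u$. By Corollary 5.3(a), $\rho_q$ vanishes on those vectors from $T(u)$ that occur in $y'$. By Lemma 6.1, it is nonpositive on all the others. Hence $\rho_q(y')<0$, again a contradiction.

This proves the claim. Now let $q$ be irreducible. By Proposition 6.2, equality in $(\mathrm I_q)$ at $y'$ forces $\rho_q(y')<0$. Equality in $(\mathrm{II}_q)$ forces $\bar\zeta\sigma_q(y')>0$: a negative value would put $y'$ in a cell $E^+$, and so would the value zero, since $\mathcal D(q^{-1}c)\subseteq E^+_{c^{-1}qc}(c)$. Multiplication by $e^{-i\delta}$ therefore makes every inequality strict, and we take $v_+=v$. ∎

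### 7.2. Dual descents

Let $w\notin\langle c\rangle$, and put $\xi=w^{-1}x$. Let $\eta$ be the unit multiple of $\xi$ with $\ell(\eta)>0$, or let $\eta=\xi$ if $\ell(\xi)=0$.

We claim that $\eta\notin D$. The barycenter of $T$ is invariant under $\bar\zeta c$, so it equals $x$. Hence $\omega x$ and $\bar\omega x$ lie in the relative interiors of the facets $F^-_c$ and $F^+_c$. It follows that the circle of unit multiples of $x$ meets only the chambers $c^kD$. Since $w\eta$ lies on this circle and $w\notin\langle c\rangle$, the claim follows.

Let $p$ be the point at which the segment from $x$ to $\eta$ leaves $D$. Define the *dual descent* $d(w)\in\mathrm{NC}$ as follows.

* If some non-identity element of $\mathrm{NC}$ fixes $p$, let $d(w)$ be the greatest such element.
* Otherwise, let $d(w)=v_+$ if $v_+\ne e$, and let $d(w)=cv_-^{-1}$ if $v_+=e$.

Put $H(w)=|\langle wx,x\rangle|$. Neither $d$ nor $H$ changes when $x$ is multiplied by a unit scalar.

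**Proposition 7.3.** *If $w\notin\langle c\rangle$, then $H(w\,d(w)^{-1})>H(w)$.*

*Proof.* Let $g$ be the element that was used to define $d(w)$: the greatest element fixing $p$, or $v_+$, or $v_-^{-1}$. Then $g\ne e$, and both $p$ and $gp$ lie in $D$. So the real-linear function $z\mapsto\operatorname{Re}\ell(gz-z)$ vanishes at $p$. It is negative at $x$, and hence positive at $\eta$. Therefore
$$|\ell(g\xi)|\ge\operatorname{Re}\ell(g\eta)>\operatorname{Re}\ell(\eta)=|\ell(\xi)|=H(w).$$
Since $d(w)$ is $g$ or $cg$, the left side equals $H(w\,d(w)^{-1})$. ∎

### 7.3. Dual braid lifts

*Proof of Theorem 1.4.* Let $u=\pi(w)$ have blocks $u_1,\dots,u_k$, and write $w=w_1\cdots w_k$ with $w_j\in W_{u_j}$. Multiplying $w$ by an element of $W_u$ cannot increase $\pi(w)$. So $\pi$ is constant on every periodic orbit of $\mathsf{Pop}_T$.

If $w\neq e$ is periodic, then no $w_j$ is a power of $u_j$. Otherwise, that component would eventually become trivial and $\pi$ would drop. In particular, every block has rank at least two. For such $w$, define
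$$\kappa(w)=d(w_1)\cdots d(w_k)\le u,$$
where $d(w_j)$ is computed in $W_{u_j}$ with its Coxeter element $u_j$. For all other $w$, define $\kappa(w)=\pi(w)$. Properties (1) and (3) are immediate from the construction.

Along an orbit of $w\mapsto w\,\kappa(w)^{-1}$, the element $\pi(w)$ weakly decreases, so it is eventually equal to some $u$. Suppose $u\ne e$. From that point on, consider the sum of the quantities $H(w_j)$, each computed in its own block.

A step of $\mathsf{Pop}_T$ multiplies each $w_j$ by $u_j^{-1}$, and so preserves this sum. A step taken at a periodic point of $\mathsf{Pop}_T$ strictly increases the sum, by Proposition 7.3. Since $W$ is finite, only finitely many steps are of the second kind. So the orbit eventually follows $\mathsf{Pop}_T$ forever without meeting a periodic point, which is impossible in a finite set. This proves (2).

Finally, let $\kappa_1,\dots,\kappa_m$ be the successive values of $\kappa$ along the orbit of $w$ before it reaches $e$. Then $w=\kappa_m\cdots\kappa_1$. Replacing each factor by the corresponding simple element of the dual braid monoid gives the lift. If the $\mathsf{Pop}_T$-orbit of $w$ reaches $e$, then every $\kappa_j$ is a value of $\pi$, and we recover the factorization of [DW]. ∎

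Two questions remain open. How long can the orbits of the modified operator be in the exceptional types? Do the lifts in Theorem 1.4 form a basis of the Hecke algebra?
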